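\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Quest}{Question}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\renewcommand{\S}{\mathcal S}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\term}{\mathrm{Term}}

\begin{document}

\title[The degree-2 Abel--Jacobi map via energy minimization]{The degree-2 Abel--Jacobi map for nodal curves via energy minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Pacini described the degree-2 Abel--N\'eron map of a regular local smoothing of a nodal curve in terms of nested tails. We give a short proof of his theorem, by showing that the sum of the nested tails minimizes a quadratic function on the divisors supported on the special fiber.
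\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $C$ be a smooth projective curve with a marked point $P$. Its degree-2 Abel--Jacobi map takes a pair of points $(Q,Q')$ to the class of $\O_C(2P-Q-Q')$. Suppose now that $C$ is a nodal curve, the special fiber of a regular local smoothing $f\colon\C\to B$. A natural target for the map is then the compactified Jacobian of Esteves \cite{E01}, whose points are quasistable sheaves. The Abel--Jacobi map of the generic fiber extends to the $B$-smooth locus of $\C\times_B\C$, and the extension is called the Abel--N\'eron map. Since $\O_C(2P-Q-Q')$ need not be quasistable, computing this map amounts to answering the following question.

\begin{Quest}
For which divisor $D$ of $\C$, supported on $C$, is the invertible sheaf $\O_C(2P-Q-Q')\otimes\O_\C(-D)|_C$ quasistable?
\end{Quest}

In degree 1, Caporaso and Esteves \cite{CE} found that a sum of 1-tails of $C$ does the job. In degree 2, Pacini \cite{P1} answered the question with an explicit collection $\T_{i,j}$ of 1-tails, 2-tails and 3-tails, recalled in Section \ref{nest-sec}. Building on \cite{CEP}, he used this answer in \cite{P2} to resolve the degree-2 Abel--Jacobi map. The later tropical approach of Abreu, Andria and Pacini \cite{AAP} also relies on it, and recalls it from \cite{P1} in the language of graphs.

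The purpose of this paper is to give a short proof of Pacini's result, \cite[Theorem 6.3]{P1}.

\begin{thm}
Let $f\colon\C\to B$ be a regular local smoothing of a nodal curve $C$ with irreducible components $C_1,\dots,C_p$. Let $(i,j)$ be in $\{1,\dots,p\}^2$, and let $P\in C_1$, $Q\in C_i$ and $Q'\in C_j$ be smooth points of $C$. Then
$$\O_C(2P-Q-Q')\otimes\O_\C\Big(-\sum_{Z\in\T_{i,j}}Z\Big)\Big|_C$$
is $C_1$-quasistable. Consequently, if $\sigma$ is a section of $f$ through its smooth locus meeting $C_1$, and $\mathcal E$ is the canonical polarization, then the sheaf $\dot\L$ of \eqref{Ldot} induces the Abel--N\'eron map $\dot\C^2\to J^\sigma_{\mathcal E}$.
\end{thm}

The proof in \cite{P1}, the only one we know of, verifies the quasistability inequalities for the given divisor. This requires controlling how an arbitrary subcurve meets the nested tails. It takes sixteen preliminary results on tails, a reduction in five steps, and a final case analysis.

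We argue in the opposite direction. We choose a divisor $D$ minimizing a quadratic function, the energy, so that quasistability is automatic, and then we identify $D$. Once the 1-tails are removed, one inequality shows that the level sets of $D$ are 2-tails and 3-tails (Lemma \ref{level}). One exchange argument then splits the nested tails off $D$, one at a time (Proposition \ref{key}). No result of \cite{P1} is assumed. The only outside input is the existence of the compactified Jacobian and of the Abel--N\'eron map, which are needed to state the second assertion.

The tools have well-known antecedents. The link between semistability and nearest points in a lattice attached to the dual graph goes back to Oda and Seshadri \cite{OS}; see also \cite{A} for the Voronoi cells of the lattice of cuts. Baker and Shokrieh \cite{BS} characterized reduced divisors on graphs by minimizing an energy. Lemma \ref{first} is the classical argument producing a smallest minimum cut \cite{FF}. What we add is the identification of the minimizer with the sum of the nested tails.

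\subsection{Notation and Terminology}

Our terminology follows \cite{P1}. Curves are connected, reduced and projective over an algebraically closed field $k$. A \emph{regular local smoothing} of a nodal curve $C$ is a proper flat morphism $f\colon\C\to B$ with regular total space, smooth generic fiber and special fiber $C$, where $B$ is the spectrum of a Henselian DVR with residue field $k$.

Let $\Gamma$ be the dual graph of $C$ with its loops removed. Its vertices are $1,\dots,p$, and its edges are the nodes lying on two components. A \emph{subcurve} is a nonempty union of components different from $C$; we identify it with its set of vertices. We write $Z^c$ and $Z\wedge Z'$ for the complement and the intersection of sets of vertices. An edge is \emph{terminal} for $Z$ if exactly one of its ends is in $Z$. The set of these edges is $\term_Z$, and $k_Z:=\#\term_Z$. Since $\Gamma$ is connected, $k_Z\ge1$ for every subcurve $Z$.

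A subcurve $Z$ is an \emph{$r$-tail} if $k_Z=r$ and both $Z$ and $Z^c$ are connected. We write $Z\lhd Z'$ if $Z\subsetneq Z'$ and $\term_Z\cap\term_{Z'}=\emptyset$. Given a set $N$ of edges, $Z$ is \emph{$N$-free} if $\term_Z\cap N=\emptyset$. We let $N_0$ be the set of \emph{bridges}, the edges whose removal disconnects $\Gamma$. Each bridge is the terminal edge of exactly one 1-tail not containing $C_1$. Pairs of integers are always ordered lexicographically.

\section{Quasistability and the Abel--N\'eron map}\label{jac-sec}

\noindent
We fix from now on a regular local smoothing $f\colon\C\to B$ of $C$. As in \cite[Section 2]{P1}, an invertible sheaf $L$ of degree 0 on $C$ is \emph{$C_1$-quasistable}, with respect to the canonical polarization $\mathcal E$, if every subcurve $Z$ satisfies $|\deg_ZL|\le k_Z/2$, with $\deg_ZL>-k_Z/2$ when $C_1\subseteq Z$. Since $\deg_{Z^c}L=-\deg_ZL$, this is equivalent to
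\begin{equation}\label{qs}
-\frac{k_Z}2\le\deg_ZL<\frac{k_Z}2\quad\text{for every subcurve $Z$ not containing $C_1$.}
\end{equation}

Let $\dot\C$ be the smooth locus of $f$ and put $\dot\C^2:=\dot\C\times_B\dot\C$. Let $\sigma\colon B\to\dot\C$ be a section whose image $\Sigma$ meets $C_1$. By \cite[Theorems A and B]{E01}, the $\sigma$-quasistable torsion-free rank 1 sheaves of degree 0 on $\C/B$ have a fine moduli space $J^\sigma_{\mathcal E}$, proper over $B$. In particular, let $T$ be a $B$-scheme. An invertible sheaf of relative degree 0 on $T\times_B\C/T$ induces a morphism $T\to J^\sigma_{\mathcal E}$ provided that \eqref{qs} holds on the geometric fibers lying over the closed point of $B$.

The $B$-smooth locus of $J^\sigma_{\mathcal E}$ is the N\'eron model of the Jacobian of the generic fiber, by a theorem of Busonero, Kass and Melo--Viviani (see \cite[Theorem 3.1]{MV}). Hence the map $(Q,Q')\mapsto\O(2\Sigma-Q-Q')$ on the generic fiber of $\dot\C^2$ extends to a morphism
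$$\alpha^2_{\I^{-2}_{\Sigma|\C}}\colon\dot\C^2\longrightarrow J^\sigma_{\mathcal E},$$
which is the \emph{Abel--N\'eron map}.

\section{Nested tails of nodal curves}\label{nest-sec}

\noindent
Fix $(i,j)$ in $\{1,\dots,p\}^2$. Call a subcurve \emph{admissible} if it contains $C_i$ and $C_j$ and does not contain $C_1$. We first recall the definition of $\T_{i,j}$ from \cite[Section 4]{P1}.

To a set $\S$ of subcurves, attach the sequence
\begin{equation}\label{chain}
W_0:=\bigwedge_{Z\in\S}Z,\qquad W_{m+1}:=\bigwedge_{Z\in\S,\ W_m\lhd Z}Z,
\end{equation}
continued as long as the index set is nonempty. Let $\S^2$ be the set of admissible 2-tails, and $\T^2_{i,j}$ the set of terms of its sequence. Let $\S^3$ be the set of admissible 3-tails sharing no terminal edge with a member of $\T^2_{i,j}$, and $\T^3_{i,j}$ the set of terms of its sequence. Finally, let $\T^1_u$ be the set of 1-tails containing $C_u$ and not $C_1$. The \emph{set of nested tails of $C$ with respect to $(i,j)$} is
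$$\T_{i,j}:=\T^1_i\sqcup\T^1_j\sqcup\T^2_{i,j}\sqcup\T^3_{i,j},$$
where a member of both $\T^1_i$ and $\T^1_j$ is counted twice. We put $Z_{i,j}:=\sum_{Z\in\T_{i,j}}Z$.

In this section we show that $\T^2_{i,j}$ and $\T^3_{i,j}$ come from a single greedy procedure.

\begin{Lem}\label{basic}
Let $Z$, $Z'$ and $Z''$ be subcurves of $C$.
\begin{enumerate}[(i)]
\item If $Z\subseteq Z'\subseteq Z''$, then $\term_Z\cap\term_{Z''}\subseteq\term_{Z'}$. In particular, $\lhd$ is transitive.
\item We have $k_{Z\wedge Z'}+k_{Z\cup Z'}\le k_Z+k_{Z'}$. If $Z$ and $Z'$ are $N$-free, so are $Z\wedge Z'$ and $Z\cup Z'$.
\item The subcurve $Z$ is a 2-tail or a 3-tail if and only if it is $N_0$-free and $k_Z\le3$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (i), an edge terminal for $Z$ and $Z''$ has one end in $Z$ and the other outside $Z''$, so it is terminal for $Z'$.

In (ii), an edge terminal for one of $Z\wedge Z'$ and $Z\cup Z'$ is terminal for one of $Z$ and $Z'$. An edge terminal for both of the former is terminal for both of the latter, by (i). The two assertions follow.

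We show (iii). If $Z$ is a tail and $k_Z\ge2$, then removing one edge of $\term_Z$ leaves $\Gamma$ connected, so $Z$ is $N_0$-free. Conversely, if $Z$ is $N_0$-free, then each connected component of $Z$ contributes at least two edges to $\term_Z$, and the same holds for $Z^c$. Thus $k_Z\ge2$, and $k_Z\le3$ forces $Z$ and $Z^c$ to be connected.
\end{proof}

For a set of edges $N\supseteq N_0$, let $\A(N)$ be the set of admissible $N$-free subcurves $Z$ with $k_Z\le3$. By Lemma \ref{basic}(iii), these are the admissible $N$-free 2-tails and 3-tails. Let $\ell(Z)$ be the number of irreducible components of $Z$.

\begin{Lem}\label{first}
Suppose that $W$ minimizes the pair $(k_W,\ell(W))$ in $\A(N)$. Then $W\subseteq Z$ for every $Z$ in $\A(N)$ with $k_Z=k_W$. In particular, $W$ is unique.
\end{Lem}

\begin{proof}
The subcurves $Z\wedge W$ and $Z\cup W$ are admissible and $N$-free, so each has at least $k_W$ terminal edges. By Lemma \ref{basic}(ii), each has exactly $k_W$. The minimality of $\ell(W)$ now gives $Z\wedge W=W$.
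\end{proof}

We call $W$ the \emph{first tail} of $\A(N)$. Starting from the set $N_0$ of bridges, define
\begin{equation}\label{greedy}
X_m:=\text{the first tail of }\A(N_m),\qquad N_{m+1}:=N_m\cup\term_{X_m}.
\end{equation}
The sets $N_m$ increase strictly, so the procedure stops at some $n\ge0$ with $\A(N_n)=\emptyset$.

\begin{Lem}\label{same}
The subcurves $X_0,\dots,X_{n-1}$ are the members of $\T^2_{i,j}$ followed by those of $\T^3_{i,j}$.
\end{Lem}

\begin{proof}
The sets $\A(N_m)$ decrease, so there is $a$ in $\{0,\dots,n\}$ such that $X_m$ is a 2-tail for $m<a$ and a 3-tail for $m\ge a$. Let $\A^r_m$ be the set of $r$-tails in $\A(N_m)$. Then $\A^2_a$ and $\A^3_n$ are empty. If $X_m$ is an $r$-tail, Lemma \ref{first} gives
$$X_m=\bigwedge_{Z\in\A^r_m}Z\quad\text{and}\quad\A^r_{m+1}=\{Z\in\A^r_m:X_m\lhd Z\}.$$
We have $\A^2_0=\S^2$. Since $\lhd$ is transitive, induction yields $\A^2_{m+1}=\{Z\in\S^2:X_m\lhd Z\}$ for $m<a$. Thus $X_0,\dots,X_{a-1}$ is the sequence \eqref{chain} of $\S^2$. It follows that $\A^3_a=\S^3$, and the same induction shows that $X_a,\dots,X_{n-1}$ is the sequence of $\S^3$.
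\end{proof}

\section{Divisors of least energy}\label{energy-sec}

\noindent
Fix smooth points $P\in C_1$, $Q\in C_i$ and $Q'\in C_j$. Let $\Lambda$ be the group of divisors $D=\sum_uD(u)C_u$ of $\C$ with $D(1)=0$. A subcurve not containing $C_1$ is an element of $\Lambda$, with coefficients 0 and 1. For $D$ in $\Lambda$, let $\term_D$ be the set of edges at whose ends $D$ takes different values, and put
$$\ell(D):=\sum_uD(u),\qquad q(D):=D(i)+D(j),$$
$$L_D:=\O_C(2P-Q-Q')\otimes\O_\C(-D)|_C.$$

Let $Z$ be a subcurve not containing $C_1$. For an edge $R$ in $\term_Z$, with ends $u\in Z$ and $v\notin Z$, put $s_{Z,R}(D):=D(u)-D(v)$. These $k_Z$ integers are the \emph{slopes of $D$ along $Z$}. Since $C\cdot C_u=0$, we have $-D\cdot C_u=\sum_{v\ne u}(D(u)-D(v))\,\#(C_u\cap C_v)$. When we sum over $u$ in $Z$, the edges inside $Z$ cancel, and we get
\begin{equation}\label{deg}
\deg_ZL_D=\sum_{R\in\term_Z}s_{Z,R}(D)-q(Z).
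\end{equation}

The \emph{energy} of $D$ is
$$e(D):=\sum_{uv}\big(D(u)-D(v)\big)^2-2q(D),$$
where the sum has one term for each edge of $\Gamma$, with ends $u$ and $v$. Expanding the squares gives
\begin{align}
e(D\pm Z)&=e(D)+k_Z\pm2\deg_ZL_D,\label{var}\\
e(D+D')&=e(D)+e(D')\quad\text{if }\term_D\cap\term_{D'}=\emptyset.\label{add}
\end{align}

For a set $N$ of edges, consider the subgroup $\Lambda_N:=\{D\in\Lambda:\term_D\cap N=\emptyset\}$. An element $D$ of $\Lambda_N$ is \emph{$N$-optimal} if it minimizes the pair $(e(D),\ell(D))$ in $\Lambda_N$. Such an element exists. Indeed, the quadratic part of $e$ is positive definite because $\Gamma$ is connected, so only finitely many $D$ satisfy $e(D)\le e(0)$.

\begin{Lem}\label{opt}
Let $D$ be $N$-optimal, and let $Z$ be an $N$-free subcurve not containing $C_1$.
\begin{enumerate}[(i)]
\item We have $-k_Z/2\le\deg_ZL_D<k_Z/2$.
\item If all the slopes of $D$ along $Z$ are equal to $c$, then $D-cZ$ is $(N\cup\term_Z)$-optimal.
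\end{enumerate}
\end{Lem}

\begin{proof}
The divisors $D\pm Z$ are in $\Lambda_N$, and $\ell(D-Z)<\ell(D)$. Hence $e(D+Z)\ge e(D)$ and $e(D-Z)>e(D)$. By \eqref{var}, this is (i).

In (ii), the divisor $D-cZ$ is in $\Lambda_{N\cup\term_Z}$. Adding $cZ$ maps this group into $\Lambda_N$, and by \eqref{add} it changes $e$ and $\ell$ by constants. So an element with a smaller pair than $D-cZ$ would give an element of $\Lambda_N$ with a smaller pair than $D$.
\end{proof}

\begin{Lem}\label{level}
Let $D$ be $N$-optimal, where $N\supseteq N_0$. Then $D=Z_1+\dots+Z_h$ for some $h\ge0$ and some members $Z_1\supseteq\dots\supseteq Z_h$ of $\A(N)$ with pairwise disjoint sets of terminal edges. All the slopes of $D$ along each $Z_t$ are equal to 1.
\end{Lem}

\begin{proof}
For every $t$, the set $Z_t:=\{u:D(u)\ge t\}$ is $N$-free, since its terminal edges are in $\term_D$. If $Z:=Z_0^c$ were nonempty, all the slopes of $D$ along it would be negative. Then \eqref{deg} would give $\deg_ZL_D\le-k_Z$, contradicting Lemma \ref{opt}(i). So $D$ is effective, and $D=Z_1+\dots+Z_h$, where $h$ is its largest coefficient.

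Let $Z=Z_t$ with $1\le t\le h$. By \eqref{deg}, the strict inequality of Lemma \ref{opt}(i) reads
$$\sum_{R\in\term_Z}\big(2s_{Z,R}(D)-1\big)<2q(Z)\le4.$$
The summands are positive odd integers, and there are at least two of them because $Z$ is $N_0$-free. Therefore every slope is 1, $k_Z\le3$ and $q(Z)=2$. In particular, $Z$ is in $\A(N)$. Finally, an edge terminal for $Z_t$ and $Z_{t'}$ with $t\ne t'$ would have slope at least 2.
\end{proof}

The level sets $Z_t$ need not be nested tails, as Example \ref{exa} shows. The next result is the bridge between the two families.

\begin{Prop}\label{key}
Let $D$ be $N$-optimal, where $N\supseteq N_0$, and suppose that $\A(N)$ is nonempty, with first tail $W$. Then all the slopes of $D$ along $W$ are equal to 1.
\end{Prop}

\begin{proof}
Write $D=Z_1+\dots+Z_h$ as in Lemma \ref{level}. By \eqref{deg} and Lemma \ref{opt}(i),
\begin{equation}\label{pos}
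\sum_{R\in\term_W}s_{W,R}(D)\ge2-\frac{k_W}2>0.
\end{equation}
So $W$ shares a terminal edge with at least one $Z_t$.

\smallskip
\emph{Case 1.} There is exactly one such $Z_t$; call it $Z$. Then $\term_{D-Z}$ is disjoint from $\term_Z$ and from $\term_W$. By \eqref{add}, the element $D':=D-Z+W$ of $\Lambda_N$ satisfies
$$e(D')-e(D)=e(W)-e(Z)=k_W-k_Z,\qquad\ell(D')-\ell(D)=\ell(W)-\ell(Z).$$
As $D$ is $N$-optimal, $(k_Z,\ell(Z))\le(k_W,\ell(W))$. Hence $Z$ is the first tail $W$, and the slopes along it are 1 by Lemma \ref{level}.

\smallskip
\emph{Case 2.} There are at least two, say $Z\lhd Z'$. Then $W\not\subseteq Z$, since otherwise Lemma \ref{basic}(i) would make a common terminal edge of $W$ and $Z'$ terminal for $Z$ as well. By Lemma \ref{first}, we get $k_W<k_Z\le3$. Thus $W$ has exactly two terminal edges, one in $\term_Z$ and one in $\term_{Z'}$. By Lemma \ref{level}, each of the two slopes of $D$ along $W$ is $\pm1$. Their sum is positive by \eqref{pos}, so both are 1.
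\end{proof}

\section{Describing the degree-2 Abel--N\'eron map}\label{ext-sec}

\noindent
Keep the notation of Section \ref{jac-sec}. Let $\xi\colon\dot\C^2\times_B\C\to\C$ be the last projection. For $r=1,2$, let $\Delta_r\subset\dot\C^2\times_B\C$ be the locus where the $r$-th coordinate equals the last. It is a Cartier divisor, being a section of $\dot\C^2\times_B\C\to\dot\C^2$ through the smooth locus.

The special fiber of $\dot\C^2$ is the disjoint union of the closed subschemes $\dot\C_{i,j}:=\dot\C^2\cap(C_i\times C_j)$. Over the open subset of $\dot\C^2$ formed by the generic fiber and one $\dot\C_{i,j}$, the divisor $\sum_{u,v}\dot\C_{u,v}\times Z_{u,v}$ coincides with $\xi^*Z_{i,j}$. Hence it is Cartier, and we have the invertible sheaf
\begin{equation}\label{Ldot}
\dot\L:=\xi^*\O_\C(2\Sigma)\otimes\O_{\dot\C^2\times_B\C}\Big(-\Delta_1-\Delta_2-\sum_{1\le u,v\le p}\dot\C_{u,v}\times Z_{u,v}\Big).
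\end{equation}

\begin{Thm}\label{main}
For every $(i,j)$ in $\{1,\dots,p\}^2$ and all smooth points $P\in C_1$, $Q\in C_i$ and $Q'\in C_j$ of $C$, the sheaf $\O_C(2P-Q-Q')\otimes\O_\C(-Z_{i,j})|_C$ is $C_1$-quasistable. Moreover, $\dot\L$ induces the Abel--N\'eron map $\alpha^2_{\I^{-2}_{\Sigma|\C}}\colon\dot\C^2\to J^\sigma_{\mathcal E}$.
\end{Thm}

\begin{proof}
Let $D$ be $\emptyset$-optimal. By Lemma \ref{opt}(i), the sheaf $L_D$ satisfies \eqref{qs}, so it is $C_1$-quasistable. It suffices for the first statement to show that $D=Z_{i,j}$.

We begin by removing the 1-tails. Suppose that $D'$ is $N$-optimal and that $Y$ is an $N$-free 1-tail not containing $C_1$. Lemma \ref{opt}(i) gives $\deg_YL_{D'}=0$, so the only slope of $D'$ along $Y$ is $q(Y)$. By Lemma \ref{opt}(ii), the divisor $D'-q(Y)Y$ is $(N\cup\term_Y)$-optimal. Starting from $D$, apply this in turn to all the 1-tails $Y$ not containing $C_1$. Their terminal edges are the bridges, each occurring once, so
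$$D_0:=D-\sum_Yq(Y)Y=D-\sum_{Y\in\T^1_i\sqcup\T^1_j}Y$$
is $N_0$-optimal.

Next, follow the procedure \eqref{greedy}. If $m<n$ and $D_m$ is $N_m$-optimal, then $D_{m+1}:=D_m-X_m$ is $N_{m+1}$-optimal, by Proposition \ref{key} and Lemma \ref{opt}(ii). Thus $D_n$ is $N_n$-optimal. Since $\A(N_n)$ is empty, Lemma \ref{level} gives $D_n=0$. Hence $D_0=X_0+\dots+X_{n-1}$, and $D=Z_{i,j}$ by Lemma \ref{same}.

We turn to the second statement. Let $P$ be the point where $\Sigma$ meets $C$. On the fiber over a point $(Q,Q')$ of $\dot\C_{i,j}$, the sheaf $\dot\L$ restricts to $\O_C(2P-Q-Q')\otimes\O_\C(-Z_{i,j})|_C$. Its multidegree is the same over every geometric point of $\dot\C_{i,j}$, and satisfies \eqref{qs} by the first statement. So $\dot\L$ induces a morphism $\dot\C^2\to J^\sigma_{\mathcal E}$. By \eqref{Ldot}, this morphism agrees with the Abel--N\'eron map on the generic fiber, which is dense in the reduced scheme $\dot\C^2$. As $J^\sigma_{\mathcal E}$ is separated over $B$, the two morphisms are equal.
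\end{proof}

\begin{Exa}\label{exa}
Let $C$ have four components and five nodes, with
$$\#(C_1\cap C_2)=\#(C_1\cap C_3)=\#(C_3\cap C_4)=1,\qquad\#(C_2\cap C_4)=2,$$
and take $i=j=4$. There are no bridges. The procedure \eqref{greedy} selects the 2-tail $X_0=C_2\cup C_4$, then the 3-tail $X_1=C_3\cup C_4$, and stops. The optimal divisor is therefore $D=C_2+C_3+2C_4$. It has energy $-3$, and $L_D$ has multidegree $(0,-1,0,1)$. The level sets of $D$ are the 2-tail $C_2\cup C_3\cup C_4$ and the 3-tail $C_4$, and neither is in $\T_{4,4}$. Here $X_0$ is split off by Case 2 of Proposition \ref{key}, and then $X_1$ by Case 1.
\end{Exa}

\end{document}
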